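# On minimal degenerations of modules over finite dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the codimensions of all minimal disjoint degenerations over all representation-finite algebras are bounded by one absolute constant. For an arbitrary finite dimensional algebra, the codimension of the generic minimal degenerations in dimension $d$ is less than $3d$ if the algebra is tame, and it grows quadratically if the algebra is wild. Both upper bounds come from a statement valid over every algebra: each irreducible component of the boundary of the orbit of a $d$-dimensional module has codimension less than $2d$.

## Introduction

Let $A$ be an algebra over an algebraically closed field $k$. The orbits $O_M$ of $Gl_d$ on the variety $Mod_A^d$ correspond to the isomorphism classes of $d$-dimensional modules. We write $M\le N$ if $O_N\subseteq\overline{O_M}$. A degeneration $M<N$ is *minimal* if no module lies strictly in between, and *disjoint* if $M$ and $N$ have no indecomposable direct summand in common. Its codimension $\dim O_M-\dim O_N$ is denoted by $Codim(N,M)$.

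The minimal disjoint degenerations have codimension at most two for nilpotent matrices and oriented cycles [KP, Ke], and codimension one for Dynkin quivers [Bo3]. Extending [BF], Bongartz, Frank and Wolters [BFW] obtained the bound two for all Euclidean quivers. They also showed that no bound exists for a wild quiver. So these codimensions detect the representation type of a path algebra. The proofs depend on a detailed knowledge of the module categories involved. Here we consider arbitrary algebras, in any characteristic.

**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $A$ be representation-finite and let $M=M'\oplus W<N=N'\oplus W$ be a minimal degeneration with $M'$ and $N'$ disjoint. Then*
$$Codim(N',M')\le c\qquad\text{and}\qquad Codim(N,M)\le c+2m,$$
*where $m$ is the largest multiplicity of an indecomposable direct summand of $W$.*

For other algebras an irreducible component $\mathcal B$ of the boundary $\partial O_M=\overline{O_M}\setminus O_M$ can contain infinitely many orbits. The orbits of maximal dimension in $\mathcal B$ that lie on no other component fill a dense open subset of $\mathcal B$. They are minimal degenerations of $M$, and we call them *generic*. Let $Cod_A(d)$ be the largest codimension of a generic minimal degeneration of a module of dimension at most $d$. Trivially $Cod_A(d)\le d^2$.

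**Theorem 2.** *Let $A$ be a finite dimensional algebra.*

*a) If $A$ is tame, then $Cod_A(d)<3d$ for all $d\geq 1$.*

*b) If $A$ is wild, there is an $\varepsilon>0$ with $Cod_A(d)\ge\varepsilon d^2$ for all large $d$.*

By Drozd's theorem [Dr], the growth of $Cod_A$ therefore decides between tame and wild type for every finite dimensional algebra.

The upper bounds rest on the next result. Let $\mu(N)$ be the maximum of the numbers $\dim Hom(N,S)$ and $\dim Ext^1(N,S)$ for $S$ simple.

**Theorem 3.** *Let $A$ be finitely generated, let $M$ be a $d$-dimensional module, and let $\mathcal B$ be an irreducible component of $\partial O_M$. Then $\mathcal B$ has codimension at most $2d-1$ in $\overline{O_M}$. If $A$ is finite dimensional, the codimension is at most $2\mu(N)-1$ for each $N$ in $\mathcal B$.*

Section 1 fixes the notation. In section 2 we prove theorem 3 by combining Belitskii's reduction of matrix problems [Be, Se] with an inequality of Bruns. Section 3 contains the proof of theorem 1, which also uses coverings and Bongartz's list of large sincere algebras. Theorem 2 is proved in section 4. Section 5 comments on what remains open.

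## 1 Basic facts and notations

Modules have finite dimension. We write $[X,Y]=\dim Hom(X,Y)$, so that $Codim(N,M)=[N,N]-[M,M]$. Two theorems of Zwara are needed:

* $M\le N$ iff there is an exact sequence $0\to Z\to Z\oplus M\to N\to0$ [Z2].
* If $A$ is representation-finite and $\dim M=\dim N$, then $M\le N$ iff $[M,X]\le[N,X]$ for all $X$ [Z1].

Let a connected group $G$ act on a variety, and let $\mathcal Z$ be an irreducible $G$-stable constructible subset. Its *number of parameters* $par\,\mathcal Z$ is $\dim\mathcal Z$ minus the largest dimension of an orbit in $\mathcal Z$. The theorem on fibre dimensions gives three rules.

* **(P1)** If $\varphi$ is a morphism defined on an irreducible variety $\mathcal U$ and the preimage of each orbit has dimension at most $s$, then $par\,G\varphi(\mathcal U)\ge\dim\mathcal U-s$.
* **(P2)** If a dense subset of $\mathcal Z$ is covered by finitely many sets $G\varphi(\mathcal U)$ with $\dim\mathcal U\le s$, then $par\,\mathcal Z\le s$.
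* **(P3)** If $\mathcal Z\to\mathcal Z'$ is dominant and equivariant, then $par\,\mathcal Z\ge par\,\mathcal Z'$.

The following passage from modules to presentations is well known. Let $A$ be finite dimensional and let $P_1,P_0$ be projective. Denote by $\mathcal H_d\subseteq Hom(P_1,P_0)$ the locally closed set of maps with $d$-dimensional cokernel. The group $Aut\,P_1\times Aut\,P_0$ acts on it.

**Lemma 1.1.** *The cokernels of the maps in $\mathcal H_d$ form an open subset $\mathcal U$ of $Mod_A^d$. Taking cokernels induces a bijection between the orbits in $\mathcal H_d$ and those in $\mathcal U$. It also induces a bijection between the irreducible closed stable subsets, which preserves inclusions and codimensions.*

**Proof.** Let $\mathcal Y$ be the variety of exact sequences $P_1\to P_0\to X\to0$ with $X\in Mod_A^d$. Over $\mathcal H_d$ it is the frame bundle of the bundle of cokernels. Over $Mod_A^d$ it is obtained by passing twice to an open subset of a vector bundle. So both projections are smooth, and $\mathcal U$ is open.

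The fibres of the first projection are the $Gl_d$-orbits. Two epimorphisms from one projective onto one module differ by an automorphism of the projective, so the fibres of the second are the orbits of $Aut\,P_1\times Aut\,P_0$. Both groups are connected, and the claims follow by taking preimages in $\mathcal Y$. $\square$

If $h\in\mathcal H_d$, then $\mathcal H_d$ meets the orbit closure of $h$ in the open subset where the rank is maximal.

## 2 The reduction technique

### 2.1 Matrix problems

Let $\mathbb V$ be a finite dimensional vector space. A *matrix problem* $(R,\mathbb A)$ consists of a unital subalgebra $R\subseteq End(\mathbb V)$ and an affine subspace $\mathbb A=f+E\subseteq End(\mathbb V)$. We require that $E$ is an $R$-subbimodule and that $rf-fr\in E$ for all $r\in R$. These conditions do not depend on the choice of $f\in\mathbb A$. The connected group $G=R^\times$ acts on $\mathbb A$ by conjugation.

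We need two examples.

1. The $t$-tuples of $d\times d$-matrices under simultaneous conjugation. Here $R=End(k^d)$ acts diagonally on $\mathbb V=(k^d)^t\oplus k^d$ and $\mathbb A=Hom((k^d)^t,k^d)$.
2. The *presentation problem* $\mathbb A=Hom_A(P_1,P_0)$, with $\mathbb V=P_1\oplus P_0$ and $R=End_AP_1\times End_AP_0$.

Given $f\in\mathbb A$ and a subbimodule $E'\subseteq E$, set
$$R'=\{r\in R\mid rf-fr\in E'\},\qquad \mathbb A'=f+E'.$$
Then $(R',\mathbb A')$ is again a matrix problem, called a *reduction* of $(R,\mathbb A)$. Its group $G'$ is the stabilizer of $\pi(f)$, where $\pi:\mathbb A\to\mathbb A/E'$ is the projection.

**Lemma 2.1.** *The set $G\mathbb A'$ is locally closed. The map $\mathcal Z\mapsto\mathcal Z\cap\mathbb A'$ is an inclusion-preserving bijection between the irreducible closed $G$-stable subsets of $G\mathbb A'$ and the irreducible closed $G'$-stable subsets of $\mathbb A'$. It lowers dimensions by $\dim G/G'$.*

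*In particular, for $h\in\mathbb A'$ we have $\overline{Gh}\cap\mathbb A'=\overline{G'h}$. The components of $\partial(Gh)$ that meet $G\mathbb A'$ correspond to the components of $\partial(G'h)$, with the same codimensions and numbers of parameters.*

**Proof.** We have $G\mathbb A'=\pi^{-1}(G\pi(f))$. The action map $G\times\mathbb A'\to G\mathbb A'$ is the pullback of the flat orbit map $G\to G\pi(f)$. So it is open and surjective, and its fibres have dimension $\dim G'$. The preimage of a $G$-stable set $\mathcal Z$ is $G\times(\mathcal Z\cap\mathbb A')$. This gives a bijection between the closed stable subsets, as well as the dimension formula. It respects irreducibility because $G$ and $G'$ are connected. For the last assertions note that $\overline{Gh}\cap G\mathbb A'$ is open in $\overline{Gh}$. $\square$

### 2.2 The quiver of a matrix problem

Let $J=rad\,R$ and choose a complement $R_s\simeq\prod_iEnd(K_i)$ of $J$ in $R$. The $K_i$ are the simple $R$-modules. The derivation $r\mapsto rf-fr$ from $R_s$ to $E$ is inner, so some $f_0\in\mathbb A$ commutes with $R_s$. Put
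$$E^\sharp=JE+EJ,\qquad E^\flat=E^\sharp+\{jf-fj\mid j\in J\}.$$
Both are subbimodules, and they do not depend on $f\in\mathbb A$. The element $1+j$ acts on $\mathbb A/E^\sharp$ as the translation by $jf-fj$. Hence the fibres of $\mathbb A/E^\sharp\to\mathbb A/E^\flat$ are the orbits of $1+J$.

Choose an $R_s$-bimodule complement of $E^\flat$ in $E$. It is a direct sum of spaces $Hom(K_i,K_j)$. So it is the space $Rep(Q,\mathbf d)$ of representations of a quiver $Q$, where $\mathbf d=(\dim K_i)$. We call $Q$ the *quiver of the problem*. With $f_0$ as origin we get maps
$$\rho:\mathbb A\to\mathbb A/E^\flat=Rep(Q,\mathbf d),\qquad \sigma:Rep(Q,\mathbf d)\to\mathbb A,\quad\sigma(X)=f_0+X .$$
Here $G=(1+J)\rtimes R_s^\times$ acts on $Rep(Q,\mathbf d)$ through $R_s^\times=\prod Gl(K_i)$. The map $\rho$ is $G$-equivariant, and $\sigma$ is an $R_s^\times$-equivariant section of it.

Let $(R',f+E^\sharp)$ be the reduction by $E^\sharp$. An element $r\in R$ induces an endomorphism of $\rho(f)$ iff $rf-fr\in E^\flat$, that is, iff $r\in R'+J$. Thus
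$$R'\to End_Q(\rho(f))\ \text{ is surjective with nilpotent kernel.}\tag{1}$$

### 2.3 The codimension of the boundary

We use the following theorem of Bruns [Br]. Let $\Phi$ be an $a\times b$-matrix over a noetherian ring whose $(r+1)$-minors vanish. If the $r$-minors generate a proper ideal, this ideal has height at most $a+b-2r+1$.

**Proposition 2.2.** *Let $(R,\mathbb A)$ be a matrix problem such that all simple $R$-modules have dimension at most $n$. For each $h\in\mathbb A$, every component $\mathcal B$ of $\partial(Gh)$ has codimension at most $2n-1$ in $\overline{Gh}$.*

**Proof.** We use induction on $\dim E$. For $E=0$ the boundary is empty. Otherwise choose a maximal subbimodule $E'\subset E$ and let $\pi:\mathbb A\to\mathbb A/E'$ be the projection.

Suppose first that $\pi(\mathcal B)$ meets $G\pi(h)$. By lemma 2.1 we may pass to the reduction $(R',h+E')$. Each simple $R'$-module is a composition factor of the $R'$-module $R$, and hence of the restriction of a simple $R$-module. So it has dimension at most $n$, and the induction applies.

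Now suppose that $\pi(\mathcal B)$ does not meet $G\pi(h)$. We have $E^\sharp\subseteq E'$. If $E^\flat\not\subseteq E'$, then $1+J$ acts transitively on $\mathbb A/E'$, which is impossible. Hence $\mathbb A/E'=Hom(K_i,K_j)$ for some $i,j$. The orbits in this space are classified by the rank if $i\ne j$, and by the Jordan form if $i=j$.

Choose $f\in\mathcal B$ lying on no other component. Then $\pi(f)$ lies in the boundary of $G\pi(h)$. So for $\Phi(x)=\pi(x)$, resp. for $\Phi(x)=(\pi(x)-\lambda)^l$ with suitable $\lambda$ and $l$, we have
$$rank\,\Phi(f)<r:=rank\,\Phi(h).$$
The matrix $\Phi$ has at most $n$ rows and columns. Its rank is $r$ on $Gh$ and at most $r$ on $\overline{Gh}$.

We apply Bruns's theorem to the local ring of $\overline{Gh}$ at $f$. The set where the rank is less than $r$ has a component through $f$ of codimension at most $2n-2r+1\le2n-1$. This component lies in $\partial(Gh)$, and therefore in $\mathcal B$. $\square$

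**Proof of theorem 3.** For the first bound apply the proposition to the tuples of matrices that represent a set of generators of $A$.

For the second let $P_1\to P_0$ be a minimal presentation of $N$. The open set $\mathcal U$ of lemma 1.1 meets $\mathcal B$, so it contains $O_M$. Hence $\mathcal B$ corresponds to a boundary component of the same codimension in the presentation problem. The dimensions of the simple modules over $End\,P_1\times End\,P_0$ are the multiplicities of the indecomposable projectives in $P_1$ and in $P_0$. These are the numbers $\dim Ext^1(N,S)$ and $[N,S]$. $\square$

## 3 Representation-finite algebras

Throughout this section $A$ is representation-finite. If $M<N$ is minimal, then $\overline{O_N}$ is a component of $\partial O_M$. So theorem 3 gives
$$Codim(N,M)\le2\mu(N)-1.\tag{2}$$
It remains to bound $\mu(N)$.

### 3.1 The number of direct summands

Closely related statements can be found in [Z2, Z3]. We include a short proof.

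**Lemma 3.1.** *If $M<N$ is minimal and disjoint, then $N$ is a direct sum of at most two indecomposables.*

**Proof.** Let $N=N_1\oplus\dots\oplus N_s$ with all $N_i$ indecomposable. Represent $N$ by a tuple $x$ of block diagonal matrices. The torus $T=(k^*)^s\subseteq Aut\,N$ acts on the space of all tuples, with weights $0$ and $\epsilon_i-\epsilon_j$.

Choose a $T$-stable complement $L$ of the tangent space of $O_N$ at $x$, and put $\mathcal S=\overline{O_M}\cap(x+L)$. Then $\mathcal S$ has positive dimension at $x$, and $x$ is isolated in $\mathcal S\cap O_N$. There are only finitely many orbits and the degeneration is minimal. So all points of $\mathcal S\setminus\{x\}$ near $x$ belong to $O_M$.

Let $\mathcal C\subseteq\mathcal S$ be an irreducible closed $T$-stable subset through $x$ of smallest positive dimension. It is a curve, for otherwise we could cut it down by a coordinate on $L$ that is a weight vector. The $T$-orbits in $\mathcal C$ have dimension at most one, so the weights of the coordinates that do not vanish on $\mathcal C$ are proportional.

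Assume $s\ge3$. After renumbering, all points of $\mathcal C$ are block diagonal with respect to $(N_1\oplus N_2)\oplus N''$, where $N''=N_3\oplus\dots\oplus N_s$. Therefore $M\simeq M_1\oplus M_2$ with $M_1\le N_1\oplus N_2$ and $M_2\le N''$. By disjointness, both inequalities in $M\le N_1\oplus N_2\oplus M_2\le N$ are strict. This contradicts minimality. $\square$

### 3.2 Tops and socles of indecomposables

We recall what we need from covering theory. We may assume that $A$ is basic and connected.

**(C1)** The universal cover of the Auslander-Reiten quiver of $A$ has no oriented cycle, and it is the Auslander-Reiten quiver of a locally representation-finite category $\Lambda$ [BG]. The fundamental group $\Pi$ acts on $\Lambda$, freely on the objects. The indecomposable $A$-modules $X$ correspond to the $\Pi$-orbits of indecomposable $\Lambda$-modules $\tilde X$. We have $\dim X=\dim\tilde X$ and $[X,Y]=\sum_{g\in\Pi}[\tilde X,g\tilde Y]$.

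**(C2)** The support $C$ of $\tilde X$ is convex in $\Lambda$. It is a sincere representation-directed algebra, and $\dim\tilde X(y)\le6$ for all points $y$. See [Bo2] and [Ri, 1.0, 2.4]; the number $6$ is due to Ovsienko.

**(C3)** Up to duality, and apart from algebras with a bounded number of points, the sincere representation-directed algebras belong to 24 explicit families ([Bo1], [Ri, 6.3]; see also [Bo4, 13.1]). The quivers within one family differ only in the lengths and orientations of certain linear pieces. We use only this consequence: there is an absolute constant $\nu$ such that the underlying graph of every sincere representation-directed algebra is a subdivision of a graph with at most $\nu$ edges.

The periodic walk in the next proof is the device used in [Bo1] to bound the lengths of the indecomposables.

**Proposition 3.2.** *We have $\mu(X)\le66\nu+6$ for every indecomposable $X$.*

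**Proof.** The Auslander-Reiten formula gives $\dim Ext^1(X,S)\le[S,\tau X]$. So by duality it suffices to bound $[X,S]$. By (C1), this is the sum of the multiplicities with which the simples at the points of one $\Pi$-orbit $\omega$ occur in the top of $\tilde X$.

Write the graph of $C$ as a subdivision of a graph with at most $\nu$ edges. The at most $\nu+1$ points of the smaller graph contribute at most $6(\nu+1)$. We show that the inner points of a subdivided edge $y_0-y_1-\dots-y_n$ contribute at most $60$.

Restrict $\tilde X$ to this line, treating $y_0$ and $y_n$ as distinct points, and decompose the restriction into interval representations. An interval containing neither $y_0$ nor $y_n$ would be a proper direct summand of $\tilde X$. Hence there are at most $12$ intervals.

Fix one of them, say $I$. An inner point of the line lies in the top of $I$ only if it is an end of $I$ or a *peak*, that is, a point where two arrows of $I$ start. At most one end of $I$ is an inner point. Let $p_1,\dots,p_r$ be the peaks from left to right. We claim that at most two of $p_2,\dots,p_{r-1}$ lie in $\omega$. Then $I$ contributes at most $5$, and we are done.

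Suppose that three of these peaks lie in $\omega$. Let $\alpha_i$ and $\beta_i$ be the arrows leaving $p_i$ to the left and to the right. They lie in different $\Pi$-orbits, because $\Pi$ acts freely. If $i<j<l$ are the three indices, the equalities
$$\Pi\beta_i=\Pi\alpha_j,\qquad\Pi\beta_i=\Pi\alpha_l,\qquad\Pi\beta_j=\Pi\alpha_l$$
cannot all hold, since they imply $\Pi\alpha_j=\Pi\beta_j$. After renaming we thus find $1<i<j<r$ and $g\in\Pi$ with $gp_i=p_j$ and $g\beta_i\ne\alpha_j$.

Let $w$ be the walk from $p_i$ to $p_j$ along the line. For each $t$, the concatenation of $w,gw,\dots,g^{t-1}w$ is a reduced walk in the quiver of $\Lambda$. Its string representation $X_t$ is indecomposable, being the push-down of a thin representation of a line in the tree that covers the quiver [Ga].

We check that $X_t$ satisfies the relations of $\Lambda$. Every path that acts non-trivially on $X_t$ is a translate of a path $u\to u'$ contained in $w$. By convexity, each path from $u$ to $u'$ in the quiver of $\Lambda$ lies in $C$. In $C$, each path starting at $u$ stays on the line, because it cannot pass the neighbouring sinks, which lie between $p_1$ and $p_r$. So there is only one path from $u$ to $u'$. It is non-zero in $\Lambda$, since it acts non-trivially on $I$. Hence $\Lambda$ has no relation from $u$ to $u'$.

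Thus the $X_t$ are indecomposable $\Lambda$-modules of unbounded dimension. This contradicts (C1). $\square$

### 3.3 Common direct summands

Let $M'\oplus W<N'\oplus W$ be minimal with $M'$ and $N'$ disjoint. By Zwara's theorem we have $M'<N'$, and this degeneration is again minimal. The next lemma is modelled on [Bo3, theorem 4].

**Lemma 3.3.** *Up to isomorphism at most one indecomposable summand $X$ of $W$ satisfies $[N',X]>[M',X]$, and then the difference is $1$. The same holds for $[X,N']>[X,M']$.*

**Proof.** Choose an exact sequence $0\to Z\to Z\oplus M'\to N'\to0$. Let $\mathcal G$ be the image of the connecting morphism $Hom(Z,-)\to Ext^1(N',-)$. Then $\dim\mathcal G(Y)=[N',Y]-[M',Y]$ for all $Y$.

Let $X$ be an indecomposable summand of $W$, and let $0\ne\xi\in\mathcal G(X)$ be represented by $0\to X\to L\to N'\to0$. The subfunctor of $\mathcal G$ generated by $\xi$ has dimension $[N'\oplus X,Y]-[L,Y]$ at $Y$. Therefore $M'\oplus X\le L<N'\oplus X$. Minimality forces $L\simeq M'\oplus X$, so $\xi$ generates $\mathcal G$.

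Now let $X'$ be any indecomposable summand of $W$ and $0\ne\xi'\in\mathcal G(X')$. Then $\xi'=u\xi$ and $\xi=u'\xi'$ for some maps $u,u'$. So $u'u$ is not nilpotent, and $u$ is an isomorphism. Hence $X'\simeq X$. Taking $X'=X$ shows that $rad\,End(X)$ annihilates $\xi$, so $\mathcal G(X)=k\xi$. The second statement is dual. $\square$

**Proof of theorem 1.** Lemma 3.1 and proposition 3.2 give $\mu(N')\le2(66\nu+6)$. By (2) we get
$$Codim(N',M')\le c:=264\nu+23 .$$
Furthermore,
$$Codim(N,M)=Codim(N',M')+([N',W]-[M',W])+([W,N']-[W,M']).$$
By lemma 3.3 each of the two brackets is at most $m$. $\square$

## 4 Tame and wild algebras

### 4.1 The tame case

If $A$ is tame, the indecomposables of each dimension lie in finitely many one-parameter families. By (P2), each component $\mathcal B$ of $\partial O_M$ then has at most $\dim M$ parameters. An orbit of maximal dimension in $\mathcal B$ has codimension $codim\,\mathcal B+par\,\mathcal B$ in $\overline{O_M}$. So part a) of theorem 2 follows from theorem 3.

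From now on $A$ is wild. Thus there is a functor from $mod\,k\langle x,y\rangle$ to $mod\,A$ that preserves indecomposability and non-isomorphism, and that is given by a bimodule free of finite rank over $k\langle x,y\rangle$. This functor need not be full, so it does not control codimensions. We first replace it by a quiver.

### 4.2 A wild quiver occurs

We call a quiver *tame* if all its components are Dynkin or Euclidean, where a single loop is allowed. Otherwise we call it *wild*.

**Proposition 4.1.** *Let $(R,\mathbb A)$ be a matrix problem with $\dim\mathbb V=\ell$. Suppose that all iterated reductions, including the problem itself, have tame quivers. Then each irreducible closed stable subset of $\mathbb A$ has at most $3\ell^{3/2}$ parameters.*

**Proof.** We construct successive reductions $(R_i,\mathbb A_i)$ with $E_{i+1}=E_i^\sharp$, starting from the given problem. We also construct irreducible locally closed $G_i$-stable sets $\mathcal Z_i\subseteq\mathbb A_i$ whose orbits all have the same dimension. Let $\mathcal Z_0$ be the union of the orbits of maximal dimension in the given set.

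Suppose $\mathcal Z_i$ is constructed. Let $\pi:\mathbb A_i\to\mathbb A_i/E_{i+1}$ be the projection, and put
$$t_i=par\,\pi(\mathcal Z_i)=par\,\rho(\mathcal Z_i).$$
Call an indecomposable representation of the quiver *thick* if the representation space of its dimension vector is non-zero. The quiver is tame, so (P2) shows that a general member of $\rho(\mathcal Z_i)$ has at least $t_i$ thick summands, counted with multiplicities.

Choose $f\in\mathcal Z_i$ such that $\rho(f)$ has this property and the orbit of $\pi(f)$ has maximal dimension in $\pi(\mathcal Z_i)$. Put $\mathbb A_{i+1}=f+E_{i+1}$, and let $\mathcal Z_{i+1}$ be a component of $\mathcal Z_i\cap\mathbb A_{i+1}$. Then
$$\dim\mathcal Z_{i+1}\ge\dim\mathcal Z_i-\dim\pi(\mathcal Z_i),$$
while the dimension of the orbits drops by $\dim G_i\pi(f)$. Hence $par\,\mathcal Z_{i+1}\ge par\,\mathcal Z_i-t_i$.

The process reaches $E_i=0$ in fewer than $2\ell$ steps. To see this, refine a composition series of $\mathbb V$ over $R_0$ to one over $R_1$, and so on up to $R_{2\ell}$, and finally to a complete flag. The radicals of these algebras lie in the algebra $\mathfrak n$ of strictly triangular matrices. So
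$$E_i\subseteq\sum_{a+b=i}\mathfrak n^a\,End(\mathbb V)\,\mathfrak n^b,$$
and this is zero for $i\ge2\ell-1$. It follows that $par\,\mathcal Z_0\le\sum_it_i$.

Choose complete sets $\mathcal E_i$ of primitive orthogonal idempotents of the $R_i$ such that $\mathcal E_i$ refines $\mathcal E_{i+1}$. By (1), the set $\mathcal E_{i+1}$ decomposes the representation $\rho(f)$ of step $i$ into indecomposables. If $e\in\mathcal E_{i+1}$ gives a thick summand, then $eE_ie\ne eE_{i+1}e$. So $\sum t_i$ is at most the number of pairs $(i,e)$ with $e\in\mathcal E_{i+1}$ and $eE_ie\ne eE_{i+1}e$.

For each $i$, at most $\sqrt\ell$ of the $e$ have rank at least $\sqrt\ell$. This accounts for at most $2\ell^{3/2}$ pairs.

Every other $e$ lies below an idempotent $e^*$ that is maximal among the members of $\bigcup\mathcal E_i$ of rank less than $\sqrt\ell$. The different $e^*$ are orthogonal. The pairs below $e^*$ give independent non-zero pieces in the factors of the decreasing chain of spaces $e^*E_ie^*$. So there are at most $(rank\,e^*)^2$ of them. Finally, $\sum(rank\,e^*)^2\le\ell^{3/2}$. $\square$

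**Corollary 4.2.** *Some iterated reduction of some presentation problem of $A$ has a wild quiver.*

**Proof.** Apply the given functor to the simple $n$-dimensional $k\langle x,y\rangle$-modules. Present each resulting module $Y$ in the standard way by $A\otimes A\otimes Y\to A\otimes Y$. By (P1) we obtain a set with at least $2n^2-n^2$ parameters, in a problem where $\ell$ is a fixed multiple of $n$. For large $n$ we have $n^2>3\ell^{3/2}$. $\square$

Fix a chain of reductions $(R_i,\mathbb A_i)$ whose last member has a wild quiver $Q$. Let $R_s$ and $f_0$ be chosen for this last member as in section 2.2.

We can vary the dimension vector as follows. Let $e$ be an idempotent of the matrix algebra $M_n(R_s)$. It lies in all $M_n(R_i)$ and commutes with $f_0\otimes1_n$. Therefore the problems
$$\big(eM_n(R_i)e,\ e(f_0\otimes 1_n)+eM_n(E_i)e\big)$$
form a chain of reductions of the presentation problem for $eP_1^n$ and $eP_0^n$. Its last member has maps $\rho$ and $\sigma$ as in section 2.2, now for $Rep(Q,\mathbf e)$. Every dimension vector $\mathbf e$ arises in this way.

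Explicitly, let $e_j\in R_s$ be a primitive idempotent belonging to the point $j$ of $Q$. For a representation $X$ of $Q$, the map $\sigma(X)$ is
$$\sum_jf_0e_j\otimes1+\sum_\alpha w_\alpha\otimes X_\alpha:\ \bigoplus_je_jP_1\otimes X_j\longrightarrow\bigoplus_je_jP_0\otimes X_j,\tag{3}$$
where $\alpha$ runs through the arrows and the $w_\alpha$ do not depend on $X$.

### 4.3 A divisor with many parameters

Let $H$ be the path algebra of the Kronecker quiver with three arrows, and let $B=H\ltimes DH$ be its trivial extension. Then $B$ is self-injective. Its quiver has two points and three arrows in each direction.

**Lemma 4.3.** *There is a fully faithful exact functor $\Xi$ from $mod\,B$ to the representations of $Q$, given by polynomial formulas, such that $rank\,\sigma(\Xi X)$ depends only on $\dim X$.*

**Proof.** Wild quivers are strictly wild. So there is a fully faithful functor $\Psi$ from $mod\,k\langle x,y\rangle$ to the representations of $Q$ that is given by matrices over $k\langle x,y\rangle$. By (3), $\sigma(\Psi Y)$ is the value $L(Y)$ of a fixed matrix $L$ over $k\langle x,y\rangle$.

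Two generic $m\times m$-matrices lie in a division subalgebra of the matrix algebra over the field of rational functions [Am]. By Gaussian elimination, the maximal rank of $L$ on $m$-dimensional modules is therefore divisible by $m$. So the ratio $rank\,L(Y)/\dim Y$ attains a maximum $\theta$. The maximum is attained on a non-empty open set in some dimension $m\ge2$. Choose two non-isomorphic simple modules $Y_1,Y_2$ in this set.

We have $\dim Ext^1(Y_i,Y_j)=m^2\ge3$ for $i\ne j$. For the arrows $\alpha:i\to j$ of $B$ we can thus choose cocycles $\xi_\alpha\in Hom_k(Y_i,Y_j)^2$ that are linearly independent modulo coboundaries. Let $\Theta X$ be the module obtained from $Y_1\otimes X_1\oplus Y_2\otimes X_2$ by adding $\sum\xi_\alpha\otimes X_\alpha$ to the action of $(x,y)$.

The functor $\Theta$ is exact, and $\Theta X$ has a filtration with factors $Y_1$ and $Y_2$. So $L(\Theta X)$ is block triangular, and its rank is at least $\theta\dim\Theta X$. By the maximality of $\theta$ we have equality.

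It remains to show that $\Theta$ is full. Extend $1_{Y_1},1_{Y_2}$ by elements $c_s$ of the spaces $Hom_k(Y_i,Y_j)$ to a basis of their direct sum. The coboundaries $dc_s$ and the $\xi_\alpha$ together are linearly independent. Write a homomorphism $\Theta X\to\Theta X'$ as
$$1_{Y_1}\otimes\varphi_1+1_{Y_2}\otimes\varphi_2+\sum_sc_s\otimes\psi_s .$$
Filter $Hom_k(X,X')$ by the spaces $F^l$ spanned by the maps $u\psi v$, where $u$ and $v$ are paths of total length at least $l$. Suppose that all $\psi_s$ lie in $F^l$. Then the homomorphism condition reads
$$\sum_sdc_s\otimes\psi_s+\sum_{\alpha:i\to j}\xi_\alpha\otimes(X'_\alpha\varphi_i-\varphi_jX_\alpha)\equiv0\pmod{F^{l+1}}.$$
So all $\psi_s$ lie in $F^{l+1}$. By induction they vanish, and then $(\varphi_1,\varphi_2)$ is a homomorphism. Put $\Xi=\Psi\Theta$. $\square$

Let $V$ be a general $H$-module of dimension vector $(n,n)$. Then $End\,V=k$ by [Ka], and $\dim Ext^1_H(V,V)=n^2+1$. Since $DH\otimes_HV=DHom_H(V,H)=0$, every self-extension of $V$ over $B$ is an $H$-module. So $\dim Ext_B^1(V,V)=n^2+1$ as well.

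Consider the projective cover over $B$,
$$0\to U\to P\to V\to0,$$
and put $N_V=U\oplus V$. The module $P$ does not depend on $V$, and $P\le N_V$. As $P$ is injective, we have $[N_V,P]=[P,P]$. For each $X$, the number $[X,N_V]-[X,P]$ is the dimension of the stable homomorphism space $\underline{Hom}(X,V)$. This dimension is $1$ for $X=V$, and it is $n^2+1$ for $X=U=\Omega V$. Hence
$$[N_V,N_V]-[P,P]=n^2+2 .$$

By lemma 4.3, the orbit of $\Xi N_V$ has codimension $n^2+2$ in the orbit closure of $\Xi P$. Let $\mathcal D$ be the closure of the union of these orbits as $V$ varies. On a suitable open set of dimension $3n^2$, the representation $\Xi N_V$ depends regularly on $V$. Its isomorphism class leaves at most two possibilities for that of $V$, and the orbit of $V$ has dimension $2n^2-1$. So (P1) gives $par\,\mathcal D\ge n^2+1$. Therefore $\mathcal D$ has codimension one, and we obtain:

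$$\mathcal D\text{ is an irreducible component of }\partial O_{\Xi P}\text{ with }n^2+1\text{ parameters.}\tag{4}$$

### 4.4 The wild case

**Proof of theorem 2 b).** Take the chain of reductions from section 4.2 for the dimension vector of $\Xi P$. Let $(R,\mathbb A)$ be its last member, with group $G$ and radical $J$. Put $h=\sigma(\Xi P)$.

The stabilizer of $\Xi P$ in $G$ is $(1+J)\,Aut(\Xi P)$, and $Aut(\Xi P)\subseteq R_s^\times$ fixes $h$. So the orbit of $h$ under this stabilizer is $(1+J)h$. It is closed, because orbits of unipotent groups on affine varieties are closed. Lemma 2.1, applied to $E^\flat$, now gives
$$\overline{Gh}\cap\rho^{-1}(O_{\Xi P})=Gh .$$
Thus $\rho$ maps $\partial(Gh)$ into $\partial O_{\Xi P}$.

The section $\sigma$ is $R_s^\times$-equivariant, so $\sigma(\mathcal D)\subseteq\partial(Gh)$. Let $\mathcal B$ be a component of $\partial(Gh)$ containing $\sigma(\mathcal D)$. The closure of $\rho(\mathcal B)$ is an irreducible subset of $\partial O_{\Xi P}$ that contains $\mathcal D$. By (4) it equals $\mathcal D$, and (P3) gives $par\,\mathcal B\ge n^2+1$.

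By lemma 2.1, $\mathcal B$ gives a component of the boundary of the orbit of $h$ in the presentation problem, with the same number of parameters. This component contains the maps $\sigma(\Xi N_V)$, which have the same rank as $h$ by lemma 4.3. So lemma 1.1 turns it into a component of $\partial O_M$, where $M=Coker\,h$.

The generic orbits of this component have codimension at least $n^2+2$ in $\overline{O_M}$. By (3), $\dim M$ is bounded by a fixed multiple of $n$. Since $n$ is arbitrary, the assertion follows. $\square$

## 5 Concluding remarks

### 5.1 Sharpness

For the quiver $1\to2$ and the dimension vector $(n,n)$, the matrices of rank one degenerate to zero with codimension $2n-1=2\mu(N)-1$. The nilpotent $d\times d$-matrices of rank one degenerate to zero with codimension $2d-2$. So the second bound in theorem 3 is attained, and the first is off by at most one. These examples also show that a linear bound is the right one in theorem 2 a), and that a term depending on $m$ is needed in theorem 1.

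### 5.2 The constant

Our value of $c$ is certainly far from optimal. Nilpotent matrices show that $c\ge2$, and we could not decide whether $c=2$ works. For a particular algebra, (2) and lemma 3.1 give the bound $4\mu_0-1$, where $\mu_0$ is the maximum of $\mu$ on the indecomposables. The function $\mu$ is unbounded on the indecomposables over a Euclidean quiver, so our arguments do not recover the sharp bound of [BFW].

### 5.3 Tame algebras

Theorem 2 a) concerns generic minimal degenerations. A special member of a family of orbits can be a minimal degeneration without being generic, and we have not proved a linear bound for such members. Neither do we know whether the minimal disjoint degenerations over each domestic algebra have bounded codimension.
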